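\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tH}{\tilde H}

\begin{document}

\begin{flushleft}
{\Large\bfseries Relative Periodic Solutions of the $N$-Vortex Problem\\ on Prescribed Energy Levels}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We consider $N\ge3$ point vortices of positive vorticity in the plane. Q.~Wang proved that a dense set of energy levels carries normalised relative periodic orbits other than relative equilibria. We prove that all but finitely many levels do. For $N\ge4$ we prove moreover that every level above the highest relative equilibrium carries infinitely many such orbits, with prescribed winding numbers, and that the number of those with period at most $T$ grows at least like $T^{N-2}$. The threshold is bounded explicitly, and it is computed exactly for identical vortices. The starting point is that the reduced Hamiltonian is a K\"ahler potential for the reduced symplectic form.

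\section{Introduction}

\subsection{The $N$-Vortex Problem and Its First Integrals}
Let $z_1,\dots,z_N\in\C$ be the positions of $N$ point vortices with vorticities $\Gamma_1,\dots,\Gamma_N$, and put $r_{jk}=|z_j-z_k|$. The equations of Helmholtz and Kirchhoff are
\begin{equation}\label{H1}\tag{H1}
\Gamma_j\dot z_j=-i\,\nabla_{z_j}H(\vz),\qquad H(\vz)=-\frac1{4\pi}\sum_{j<k}\Gamma_j\Gamma_k\log r_{jk}^2 .
\end{equation}
\textbf{Throughout the article, $N\ge3$ and all $\Gamma_j>0$.} We write
\[
n=N-2,\qquad \Gamma=\sum_j\Gamma_j,\qquad L=\sum_{j<k}\Gamma_j\Gamma_k .
\]
Besides $H$, the flow preserves $\sum\Gamma_jz_j$ and $I(\vz)=\sum\Gamma_j|z_j|^2$. Translations and dilations map orbits to orbits, up to a change of time, so these two integrals can be fixed once and for all.

\subsection{Normalised Orbits and Earlier Work}
We use the terminology of \cite{W1}.

\begin{Def}
An orbit of \eqref{H1} is \textbf{normalised} if $\sum\Gamma_jz_j=0$ and $I=1$. A normalised orbit is a \textbf{relative equilibrium} if it is a rigid rotation. It is \textbf{relatively periodic}, with period $T>0$, if $\vz(t+T)=e^{i\Theta}\vz(t)$ for some $\Theta\in\R$ and all $t$. A \textbf{non-trivial normalised relative periodic orbit} (NTNRPO) is a normalised relatively periodic orbit which is not a relative equilibrium. Two NTNRPOs are \textbf{distinct} if they are not related by a rotation and a shift of time.
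\end{Def}

Let $\cH_0$, $\cH_1$, $\cH_2$ be the sets of energies of normalised orbits, of normalised relative equilibria, and of NTNRPOs respectively. The first is a half-line $[h_*,\infty)$.

Families of NTNRPOs are known to bifurcate from particular relative equilibria \cite{CC,CDG}. Perturbation theory also applies to nested clusters of very different sizes \cite{Kh,IS}. The global result for arbitrary positive vorticities is due to Wang \cite{W1}: \emph{$\cH_2$ is dense in $\cH_0$}. Combined with the almost existence theorem \cite[Chapter~4]{HZ}, his argument shows that $\cH_2$ has full measure in $\cH_0$. He proved as well that $\cH_1$ is a closed null set, and that it is finite for rational vorticities. For generic vorticities the relative equilibria themselves are finite in number \cite{Xue}. Choreographies and vortices on a sphere are treated in \cite{W2,W3}.

Almost existence says nothing about a given level. As noted in \cite{W1}, one would like to know that the levels are of contact type. This was verified in \cite{W3} for certain vortex dipoles on a sphere. For two vortices in a bounded domain, F\'ejoz and Wang \cite{FW} use the plurisubharmonicity of $-H$, due to Flucher and Gustafsson, to put a contact structure on the levels. The vortex flow is not its Reeb flow, so for opposite signs they obtain periodic orbits on almost every level. For equal signs they prove contact type at high energy. We know of no earlier result that reaches every regular level of \eqref{H1} for general $N$.

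\subsection{Main Results}
A normalised relative equilibrium is a fixed point of the flow reduced by rotations. Let $\cH_1^{\rm r}\subset\cH_1$ be the set of energies of those at which the linearised reduced system has only real eigenvalues.

\begin{Thm}\label{Thm:A}
The set $\cH_1$ is finite, and
\[
\cH_2\supset(h_*,\infty)\setminus\cH_1^{\rm r}.
\]
In particular $\cH_0\setminus\cH_2$ is finite.
\end{Thm}

Some exceptions are unavoidable. The level $h_*$ consists of relative equilibria, and Example~\ref{Emp:three} shows a higher level without NTNRPOs.

The second result concerns multiplicity. A \textbf{hierarchy} is a maximal family $\cT$ of subsets $V\subset\{1,\dots,N\}$, with $2\le|V|\le N-1$, any two of which are nested or disjoint. It has $N-2$ members, which we think of as clusters of vortices. Put $h^*=\max\cH_1$. We shall see that
\begin{equation}\label{eq:threshold}
h^*\le\frac1{4\pi}\sum_{j<k}\Gamma_j\Gamma_k\log\frac{L}{\Gamma_j+\Gamma_k}.
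\end{equation}

\begin{Thm}\label{Thm:B}
For every $c>h^*$ there is a constant $C$ with the following property. Let $\cT$ be a hierarchy and let $(m_V)_{V\in\cT}$ be positive integers with greatest common divisor $1$. Then there are at least $2^{N-3}$ distinct NTNRPOs of energy $c$ which pass through collinear configurations, have minimal period $T\le C\sum m_V$, and satisfy
\begin{equation}\label{eq:winding}
\arg(z_j-z_k)\Big|_{t=0}^{t=T}=\Theta+2\pi\sum_{V\in\cT,\ V\ni j,k}m_V\qquad(j<k),
\end{equation}
where $\Theta$ depends on the orbit but not on $j,k$.

Consequently, if $N\ge4$, the level $c$ carries infinitely many distinct NTNRPOs. The number of those with minimal period at most $T$ is at least $C'T^{N-2}$, for some $C'>0$ and all large $T$.
\end{Thm}

For identical vortices the threshold is explicit, and it cannot be lowered.

\begin{Thm}\label{Thm:C}
If all $\Gamma_j=1$, so that $L=N(N-1)/2$, then
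\begin{equation}\label{eq:hermite}
h^*=\frac1{4\pi}\Big(L\log(2L)-\sum_{k=1}^Nk\log k\Big),
\end{equation}
and no NTNRPO of energy $c\le h^*$ passes through a collinear configuration.
\end{Thm}

For $N\ge4$ we do not decide whether the levels in $\cH_1^{\rm r}\setminus\{h_*\}$ carry NTNRPOs, nor whether all levels between $h_*$ and $h^*$ carry infinitely many. The plan is as follows.
\begin{itemize}
\item Section~\ref{sec:2} deals with $\cH_1$. It proves finiteness, the bound \eqref{eq:threshold} and \textbf{Theorem~\ref{Thm:C}}.
\item Section~\ref{sec:3} shows that the regular levels are of contact type. It then passes to critical levels and proves \textbf{Theorem~\ref{Thm:A}}.
\item Section~\ref{sec:4} proves \textbf{Theorem~\ref{Thm:B}} by comparison with a second K\"ahler potential.
\item Section~\ref{sec:5} treats orbits with a centre of symmetry.
\end{itemize}
The results that we quote from symplectic topology are stated in Appendix~\ref{app}.

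\section{Energies of Normalised Relative Equilibria}\label{sec:2}

\subsection{Arbitrary Positive Vorticities}
Put $p_j=\sum_{k\ne j}\Gamma_k/(z_j-z_k)$. By \cite[Proposition~1]{W1}, the normalised relative equilibria are the critical points of $H+\frac L{4\pi}I$. In other words they are the collision-free solutions of
\begin{equation}\label{eq:RE}
\bar p_j=Lz_j\qquad(1\le j\le N).
\end{equation}
The first lemma is a standard argument of real algebraic geometry.

\begin{Lem}\label{Lem:finite}
The set $\cH_1$ is finite.
\end{Lem}
\begin{proof}
For any real vorticities, the collision-free solutions of \eqref{eq:RE} form a semialgebraic subset of $\R^{2N}$. Such a set is a finite union of connected smooth submanifolds \cite[\S2.9]{BCR}. On each of them $I=1$ and $d(H+\frac L{4\pi}I)=0$, so $H$ is constant.
\end{proof}

The next proof uses Melnikov's identity for the Menger curvature \cite{Me}.

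\begin{Lem}\label{Lem:menger}
Every normalised relative equilibrium satisfies
\begin{equation}\label{eq:menger}
\sum_{j<k}\frac{\Gamma_j\Gamma_k(\Gamma_j+\Gamma_k)}{r_{jk}^2}\le\sum_j\Gamma_j|p_j|^2=L^2 .
\end{equation}
Consequently \eqref{eq:threshold} holds.
\end{Lem}
\begin{proof}
The equality follows from \eqref{eq:RE} and $I=1$. Expand $\sum\Gamma_j|p_j|^2$. The terms involving two vortices give the left side of \eqref{eq:menger}. Three vortices $j,k,l$ forming a triangle with sides $a,b,c$ contribute, by the law of cosines,
\[
\Gamma_j\Gamma_k\Gamma_l\sum_{\rm cyc}\frac{b^2+c^2-a^2}{b^2c^2}=\Gamma_j\Gamma_k\Gamma_l\,\frac{16\,(\text{area})^2}{a^2b^2c^2}\ge0 .
\]
This proves \eqref{eq:menger}. Jensen's inequality with weights $\Gamma_j\Gamma_k/L$ then gives
\[
\sum_{j<k}\Gamma_j\Gamma_k\log\frac{\Gamma_j+\Gamma_k}{r_{jk}^2}\le L\log L,
\]
which is \eqref{eq:threshold}.
\end{proof}

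\subsection{Identical Vorticities}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
Let $\vz$ be a normalised relative equilibrium. Identify a polynomial of degree less than $N$ with the vector of its values at $z_1,\dots,z_N$, and define $D:\C^N\to\C^N$ by
\[
(Df)(z_j)=\sum_{k\ne j}\frac{f(z_j)-f(z_k)}{z_j-z_k}.
\]
The squared Hilbert--Schmidt norm of $D$ is $\sum|p_j|^2+2\sum_{j<k}r_{jk}^{-2}$, which is at most $2L^2$ by \eqref{eq:menger}. For $1\le l<N$,
\[
D(z^l)=\sum_{a=0}^{l-1}\Big(\sum_kz_k^{\,l-1-a}\Big)z^a-lz^{l-1}=(N-l)z^{l-1}+\text{lower terms}.
\]
Let $f_0,\dots,f_{N-1}$ be the monic orthogonal polynomials for the standard Hermitian product of $\C^N$, and put $b_l=\|f_l\|^2/\|f_{l-1}\|^2$. In the orthonormal basis $f_l/\|f_l\|$, the superdiagonal entries of $D$ are $(N-l)/\sqrt{b_l}$. Hence
\[
\sum_{l=1}^{N-1}\frac{N-l}{L}\cdot\frac{N-l}{b_l}\le2L,\qquad\text{and so}\qquad\prod_{l=1}^{N-1}\Big(\frac{N-l}{b_l}\Big)^{N-l}\le(2L)^L
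\]
by the weighted inequality of arithmetic and geometric means. The Vandermonde determinant now gives
\begin{equation}\label{eq:disc}
e^{-4\pi H}=\prod_{j<k}r_{jk}^2=\prod_{l=0}^{N-1}\|f_l\|^2=N^N\prod_{l=1}^{N-1}b_l^{N-l}\ge(2L)^{-L}\prod_{k=1}^Nk^k .
\end{equation}
By classical results of Stieltjes \cite[\S\S6.7, 6.71]{Sz}, the zeros $t_j$ of the $N$-th Hermite polynomial satisfy
\[
\sum_{k\ne j}\frac1{t_j-t_k}=t_j,\qquad\prod_{j<k}(t_j-t_k)^2=2^{-L}\prod_{k=1}^Nk^k .
\]
Thus $z_j=t_j/\sqrt L$ solves \eqref{eq:RE} and gives equality in \eqref{eq:disc}. This proves \eqref{eq:hermite}.

On the real configurations with a given ordering, $H+\frac L{4\pi}I$ is strictly convex. The suitably permuted Hermite configuration is a critical point, hence the only minimiser. So every normalised collinear configuration has $H\ge h^*$, with equality only at relative equilibria.
\end{proof}

\section{Symplectic Reduction and Orbits of Prescribed Energy}\label{sec:3}

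\subsection{The Reduced Hamiltonian as a K\"ahler Potential}
Give $E=\{\vz\in\C^N:\sum\Gamma_jz_j=0\}$ the Hermitian norm $\sqrt I$. Let $M\subset\mathbb P(E)\cong\mathbb{CP}^n$ be the complement of the hyperplanes $z_j=z_k$. We denote by $J$ its complex structure, by $g$ the Fubini--Study metric induced from the unit sphere of $E$, and by $\omega=g(J\cdot,\cdot)$ the K\"ahler form. The function
\begin{equation}\label{eq:red}
\tH=H+\frac L{4\pi}\log I
\end{equation}
is invariant under multiplication by $\C^*$. It therefore descends to $M$, and it agrees with $H$ on normalised configurations. On $E$ we have
\begin{equation}\label{eq:lagrange}
I=\Gamma^{-1}\sum_{j<k}\Gamma_j\Gamma_kr_{jk}^2 .
\end{equation}
The distances are thus bounded when $I=1$, so $\tH$ is bounded below and proper on $M$. Since $M$ is connected and not compact, $\cH_0=[h_*,\infty)$ with $h_*=\min\tH$. Put $S_c=\tH^{-1}(c)$.

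On $E$, system \eqref{H1} reads $\dot\vz=-i\operatorname{grad}H$, and $i\operatorname{grad}\log I$ is tangent to the orbits of the rotation group. Hence normalised orbits project to orbits of $-X$, where
\[
X=J\nabla\tH .
\]
Relative equilibria correspond to critical points of $\tH$, and NTNRPOs correspond to non-constant periodic orbits. This is the reduction used in \cite{W1}. It is convenient to reverse time and work with the flow $\varphi_t$ of $X$.

We write $d^cf=-df\circ J$. In an affine chart $\omega=\frac14dd^c\log I$.

\begin{Lem}\label{Lem:potential}
The form $\lambda=\frac\pi Ld^c\tH$ satisfies $d\lambda=\omega$. Its Liouville field is $Y=\frac\pi L\nabla\tH$, and
\begin{equation}\label{eq:positive}
\lambda(X)=d\tH(Y)=\frac\pi L|\nabla\tH|^2 .
\end{equation}
In particular every regular level is of contact type, and on it $X$ is a positive multiple of the Reeb field of $\lambda$.
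\end{Lem}
\begin{proof}
In an affine chart each $z_j-z_k$ is holomorphic and has no zero on $M$, so $dd^cH=0$. By \eqref{eq:red}, $dd^c\tH=\frac L\pi\omega$. Moreover $\omega(\nabla\tH,\cdot)=-g(\nabla\tH,J\cdot)=d^c\tH$, which gives the remaining assertions.
\end{proof}

\subsection{Regular Energy Levels}
The complement of the hyperplane $z_1=z_2$ in $\mathbb P(E)$ is $\C^n$ with the form $\frac14dd^c\log(1+|u|^2)$. The map $u\mapsto u/\sqrt{1+|u|^2}$ is a symplectomorphism from it onto the standard open unit ball. We may therefore regard $(M,\omega)$ as an open subset of the unit ball of $\R^{2n}$.

\begin{Thm}\label{Thm:regular}
Let $c\in\cH_0\setminus\cH_1$. Every component of $S_c$ carries a non-constant periodic orbit. If $N=4$, every component carries at least two, and it carries infinitely many unless it is diffeomorphic to $\mathbb S^3$.
\end{Thm}
\begin{proof}
A component is a closed hypersurface of contact type in $\R^{2n}$, so Viterbo's theorem (V) applies. Let $N=4$. The sum of the contact structure and the plane field spanned by $X,Y$ is the trivial bundle, so the first Chern class of the contact structure vanishes. By (C) there are two or infinitely many orbits, and infinitely many unless the component is a lens space. A lens space other than $\mathbb S^3$ does not embed in $\R^4$ \cite{Ha}.
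\end{proof}

\subsection{Critical Energy Levels}
We reach a critical level as a limit of regular levels from below. The periods must be kept bounded, and the orbits must not shrink to a point. For the first purpose we follow an idea of Ginzburg and G\"urel \cite{GG1}, who turn a bound on the index into a bound on the period.

Trivialise $TM$ by the inclusion $M\subset\R^{2n}$. Let $\Delta(p,t)$ be the mean index of the path $d\varphi_s(p)$, $0\le s\le t$; see (M) in the appendix.

\begin{Lem}\label{Lem:index}
For every $c$ there is $C_1$ such that every non-empty regular level $S_h$ with $h\le c$ contains an orbit $\gamma(t)=\varphi_t(p)$, with a period $T>0$, for which
\[
\int_0^T\lambda(\dot\gamma)\,dt\le C_1,\qquad|\Delta(p,T)|\le2n .
\]
\end{Lem}
\begin{proof}
Choose $\delta>0$ such that the flow $Y_s$ of $Y$ is defined on $\{\tH\le c\}$ for $0\le s\le\delta$. Let $e_0$ be the constant in (S). Fix a smooth function $f:[0,\delta]\to[0,e_0+1]$ which equals $e_0+1$ near $0$, vanishes near $\delta$, and has $f'<0$ wherever $0<f<e_0+1$.

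Since $Y$ is a positive multiple of $\nabla\tH$, the map $(s,q)\mapsto Y_s(q)$ embeds $[0,\delta]\times S_h$ in $M$. Define $F=e_0+1$ on $\{\tH\le h\}$, $F=f(s)$ on $Y_s(S_h)$, and $F=0$ elsewhere. The constant orbits of $F$ have action $0$ or $e_0+1$. So the orbit given by (S) is not constant, and it runs along a closed characteristic of some $Y_s(S_h)$. Along it $|\lambda(X_F)|=|dF(Y)|=|f'(s)|$. As $Y_s^*\lambda=e^s\lambda$, its image under $Y_{-s}$ runs along a closed characteristic of $S_h$ and has $|\int\lambda|\le C_1:=\max|f'|$. Parametrise this loop as an orbit $\gamma$ of $X$.

It remains to compare the mean indices. Along a periodic orbit on a regular level $S$, the linearised flow fixes the Hamiltonian vector field and acts trivially on $TM/TS$. Choose a symplectic trivialisation of $TS/\ker(\omega|_S)$ along the orbit. The mean index is then a sum of two terms. The first is the mean index of the linearised holonomy of the characteristic foliation. The second is twice the Maslov index of the loop of symplectic frames of $\R^{2n}$ obtained by completing the trivialisation with $Y$ and the characteristic direction. Neither term depends on the speed of the parametrisation. Both are preserved by the conformally symplectic isotopy $Y_s$, and both change sign with the orientation. Hence $|\Delta(p,T)|\le2n$.
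\end{proof}

The description of the eigenvalues in the next proof is known; see Roberts \cite{Ro}.

\begin{Lem}\label{Lem:linear}
Let $p$ be a critical point of $\tH$ at which the linearisation of $X$ has a non-real eigenvalue. Then $\Delta(p,t)=t\Delta(p,1)$ and $\Delta(p,1)>0$.
\end{Lem}
\begin{proof}
Take a holomorphic chart centred at $p$ and unitary at $p$. By Lemma~\ref{Lem:potential}, the quadratic part of $\tH$ is $\frac L{4\pi}|u|^2$ plus the real part of a complex quadratic form. By Takagi's factorisation, a unitary change of variables brings it to the form
\[
\frac L{4\pi}\sum_{j=1}^n\big(|u_j|^2+\mu_j\operatorname{Re}u_j^2\big),\qquad\mu_j\ge0 .
\]
The linearised system splits into the planar systems $\dot u_j=\frac{iL}{2\pi}(u_j+\mu_j\bar u_j)$, with eigenvalues $\pm\frac L{2\pi}(\mu_j^2-1)^{1/2}$. If $\mu_j\ge1$ the mean index vanishes. If $\mu_j<1$ the planar Hamiltonian is positive definite, and its flow is symplectically conjugate to a positive rotation. Thus
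\[
\Delta(p,t)=\frac{Lt}{2\pi^2}\sum_{\mu_j<1}\sqrt{1-\mu_j^2},
\]
and by hypothesis the sum is not empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
Finiteness of $\cH_1$ is Lemma~\ref{Lem:finite}. Let $c>h_*$ with $c\notin\cH_1^{\rm r}$. Choose $\varepsilon>0$ such that $[c-\varepsilon,c)\subset\cH_0\setminus\cH_1$. Take $h_\nu\to c$ in this interval, and let $(p_\nu,T_\nu)$ be given by Lemma~\ref{Lem:index} on $S_{h_\nu}$.

\emph{Step 1: the periods are bounded.} Let $D_n$ be the constant in (M). The critical points in $S_c$ form a compact set. By Lemma~\ref{Lem:linear} and the continuity of $\Delta$, there is $t_0>0$ such that $\Delta(\cdot,t_0)>D_n+1$ on this set. Therefore the compact set
\[
K=\{q:\ c-\varepsilon\le\tH(q)\le c,\ \ \Delta(q,t_0)\le D_n+1\}
\]
contains no critical point. By \eqref{eq:positive} there is $a>0$ such that $\int\lambda\ge a$ along every orbit segment of duration $t_0$ starting in $K$. Let $b$ bound $|\Delta(q,t)|$ for $\tH(q)\le c$ and $0\le t\le t_0$.

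Cut the $\nu$-th orbit into $l=\lfloor T_\nu/t_0\rfloor$ segments of duration $t_0$ and a remainder. Since $\lambda(X)\ge0$, at most $C_1/a$ of the $l$ segments start in $K$. Each of the others has mean index greater than $D_n+1$. Applying the inequality in (M) $l$ times, we get
\[
2n\ge\Delta(p_\nu,T_\nu)\ge l-\frac{C_1}a(1+b+D_n)-b .
\]
So $T_\nu$ is bounded. After passing to a subsequence, $(p_\nu,T_\nu)\to(p,T)$ with $p\in S_c$, $T\ge0$ and $\varphi_T(p)=p$.

\emph{Step 2: the point $p$ is not critical.} Suppose that it is. The flow is real analytic, so
\[
\mathcal P=\{(q,t):\ \varphi_t(q)=q,\ t>0,\ \tH(q)<c\}
\]
is semianalytic, and $(p,T)$ lies in its closure. The curve selection lemma \cite{Lo} gives a real analytic arc $(q(s),t(s))$ which equals $(p,T)$ at $s=0$ and lies in $\mathcal P$ for small $s>0$. Put
\[
h(s)=\tH(q(s)),\qquad\mathcal A(s)=\int_0^{t(s)}\lambda(X)\big(\varphi_t(q(s))\big)\,dt .
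\]
By \eqref{eq:positive}, $\mathcal A\ge0$ and $\mathcal A(0)=0$. Since $d\lambda(\cdot,X)=d\tH$, the first variation of $\int\lambda$ along this family of loops is
\[
\mathcal A'(s)=t(s)\,h'(s).
\]
The function $h$ is analytic and $h(s)<h(0)$ for small $s>0$. Hence $h'(s)<0$ for small $s>0$, and then $\mathcal A(s)<0$. This is a contradiction.

Thus $X(p)\ne0$. A flow box at $p$ shows that $T_\nu$ cannot tend to $0$. So $T>0$, and the orbit of $p$ is a non-constant periodic orbit in $S_c$.
\end{proof}

\begin{Emp}\label{Emp:three}
Let $N=3$ and $\Gamma_j=1$. In the coordinate $u$ given by $z_j=e^{2\pi ij/3}+ue^{-2\pi ij/3}$,
\[
e^{-4\pi\tH}=\frac{|1-u^3|^2}{(1+|u|^2)^3}.
\]
The level $h^*=\frac1{4\pi}\log2$ has equation $y^3-6y=4\cos(3\arg u)$, where $y=|u|+|u|^{-1}$. For each value of $\arg u$ there is exactly one solution $y\ge2$. So the level consists of the three fixed points $u^3=-1$ and six open arcs joining them. Hence $h^*\notin\cH_2$, although $h^*>h_*=0$.
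\end{Emp}

\section{Infinitely Many Orbits Above the Highest Relative Equilibrium}\label{sec:4}
Complex conjugation induces an antiholomorphic isometry $\sigma$ of $M$ which preserves $\tH$. Its fixed set $\Lambda$ consists of the collinear configurations. Since $\sigma$ reverses $X$, an orbit segment with both ends on $\Lambda$ closes up to a periodic orbit. We find such segments with wrapped Floer homology, as Kim, Kim and Kwon \cite{KKK} do for other reversible systems.

Two further ideas come from earlier work. One is that the Floer homology of an affine variety is governed by winding around the divisors at infinity \cite{Mc,GP}. The other is to squeeze a given Hamiltonian between two model Hamiltonians \cite{BPS,MS}. The model that we need is constructed directly below.

\subsection{A Logarithmic Model}
Let $\mathbb V$ be the space of real vectors $(x_{jk})_{j<k}$ modulo the constant vectors, with the quotient Euclidean norm. Consider the multivalued holomorphic map
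\[
w=x+i\theta=\big(-\log(z_j-z_k)\big)_{j<k}:\ M\to\mathbb V\otimes\C .
\]
The map $x$ and the closed form $d\theta$ are single-valued, and $\sigma^*d\theta=-d\theta$. The differential $dw$ is injective. Indeed, if $(\zeta_j-\zeta_k)/(z_j-z_k)$ does not depend on $j,k$, then $\zeta$ is a combination of $\vz$ and a translation. By \eqref{eq:lagrange}, $\tH=\Phi\circ x$ with
\[
\Phi(x)=\frac1{2\pi}\sum_{j<k}\Gamma_j\Gamma_kx_{jk}+\frac L{4\pi}\log\Big(\Gamma^{-1}\sum_{j<k}\Gamma_j\Gamma_ke^{-2x_{jk}}\Big).
\]
The function $\Phi$ is convex and globally Lipschitz on $\mathbb V$. It tends to $+\infty$ with $|x|$, as one sees from the representative with $\min x_{jk}=0$. Since $\tH$ is proper, so is $x:M\to\mathbb V$.

Our model potential and its Liouville form are
\[
\psi=\tfrac12|x|^2,\qquad\lambda_1=d^c\psi=\langle x,d\theta\rangle .
\]
The form $d\lambda_1$ is the pull-back by $w$ of the flat K\"ahler form. The Liouville field $Z$ of $\lambda_1$ is the gradient of $\psi$ for the pulled-back metric. So, if $P$ denotes the orthogonal projection onto the image of $dw$ at the point considered,
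\begin{equation}\label{eq:Z}
dw(Z)=Px,\qquad d\psi(Z)=\lambda_1(JZ)=|Px|^2=|x|^2-|x-Px|^2 .
\end{equation}

\begin{Lem}\label{Lem:radial}
There is $C_0>0$ such that $|x-Px|\le C_0$ on $M$.
\end{Lem}
\begin{proof}
We have $dw(\zeta)_{jk}=-(\zeta_j-\zeta_k)/(z_j-z_k)$ and $x_{jk}=-\log r_{jk}$. It therefore suffices to find, for any distinct $z_1,\dots,z_N$, complex numbers $\zeta_j$ such that
\[
E_{jk}:=\zeta_j-\zeta_k-(z_j-z_k)\log r_{jk}\quad\text{satisfies}\quad|E_{jk}|\le c_Nr_{jk},
\]
with $c_N$ depending only on $N$. We use induction on the number of points, the case of one point being trivial.

Relabel so that $r_{1N}$ is the smallest distance. Choose $\zeta_1,\dots,\zeta_{N-1}$ by induction, and choose $\zeta_N$ so that $E_{N1}=0$. For $1<k<N$,
\[
E_{Nk}=E_{1k}+(z_1-z_k)\log\frac{r_{1k}}{r_{kN}}+(z_N-z_1)\log\frac{r_{1N}}{r_{kN}} .
\]
Here $r_{1N}\le r_{kN}$ and $r_{1k}\le2r_{kN}$. Since $t|\log t|\le2$ on $(0,2]$, we can take $c_N=2c_{N-1}+4$.
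\end{proof}

For $R\ge R_0:=2C_0$ put
\[
\Sigma_R=\{|x|=R\},\qquad\beta_R=R^{-1}\lambda_1|_{\Sigma_R},\qquad\Sigma=\Sigma_{R_0},\qquad\alpha=\beta_{R_0}.
\]
By \eqref{eq:Z}, the derivative of $|x|$ along $Z$ lies between $(|x|^2-C_0^2)/|x|$ and $|x|$. Thus $Z$ is complete, and $(M,\lambda_1)$ is the completion of the Liouville domain $\{|x|\le R_0\}$. Since $\sigma^*\lambda_1=-\lambda_1$, the submanifold $\Lambda$ is Lagrangian, $\lambda_1|_\Lambda=0$, and $Z$ is tangent to $\Lambda$.

The time $t$ that an orbit of $Z$ takes to go from $\Sigma$ to $\Sigma_R$ satisfies
\[
\log\frac R{R_0}\le t\le\frac12\log\frac{R^2-C_0^2}{R_0^2-C_0^2}\le\log\frac{2R}{R_0}.
\]
Identify $\Sigma_R$ with $\Sigma$ along these orbits. Then $\beta_R=e^tR_0R^{-1}\alpha$, so that
\begin{equation}\label{eq:pinch}
\alpha\le\beta_R\le2\alpha\qquad\text{for all }R\ge R_0 .
\end{equation}

\begin{Lem}\label{Lem:gray}
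Let $c>h^*$. There is a diffeomorphism $\chi:\Sigma\to S_c$ such that $\chi^*\lambda=f\alpha$ with $f>0$. It commutes with $\sigma$, and it is homotopic to the inclusion $\Sigma\subset M$ through maps commuting with $\sigma$.
\end{Lem}
\begin{proof}
By Lemma~\ref{Lem:radial}, and since $\Phi$ is Lipschitz and convex,
\[
d\tH(Z)=d\Phi_x(\operatorname{Re}Px)\ge d\Phi_x(x)-\mathrm{const}\ge\Phi(x)-\Phi(0)-\mathrm{const}.
\]
So both $d\tH(Z)$ and $d\psi(Z)$ are positive outside a compact set. Consider
\[
\psi_s=(1-s)\tfrac\pi L\tH+s\psi,\qquad0\le s\le1 .
\]
These functions are strictly plurisubharmonic and $\sigma$-invariant. They tend to infinity uniformly in $s$, and all their critical points lie in that compact set. Hence every large $c'$ is a regular value of all of them.

Join $\Sigma$ to $S_c$ by three families of closed hypersurfaces. The first consists of the levels of $\psi_1$ from $R_0^2/2$ to $c'$. The second consists of the levels $\{\psi_s=c'\}$. The third consists of the levels of $\psi_0$ from $c'$ to $\pi c/L$, which are regular because $c>h^*$. Each hypersurface carries the contact form $d^c\psi_s$, which $\sigma$ maps to its negative.

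Trivialise each family by a $\sigma$-invariant vector field and apply Gray's stability theorem. The vector field in Gray's argument is uniquely determined by the family of contact structures once it is required to be tangent to them. It is therefore $\sigma$-invariant. Composing the three isotopies gives $\chi$.
\end{proof}

\subsection{Chords of the Model}
Fix a hierarchy $\cT$. Its members and the full set $V_0=\{1,\dots,N\}$ are the inner vertices of a rooted binary tree whose leaves are the singletons. If $V\in\cT\cup\{V_0\}$ has children $V'$ and $V''$, put
\[
e(V)=\{\min V',\min V''\},\qquad d_V=z_{\min V'}-z_{\min V''}.
\]
For $j\in V$, the difference $z_j-z_{\min V}$ is a signed sum of some of the $d_U$ with $U\subset V$. In particular the $d_V$ are linear coordinates on $E$. Writing $\hat V$ for the parent of $V$, we obtain holomorphic coordinates on $M$:
\[
u_V=d_V/d_{\hat V}=e^{-s_V}\in\C^*\qquad(V\in\cT).
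\]
If $V$ is the smallest vertex containing $j$ and $k$, then
\[
z_j-z_k=\pm d_V\big(1+q_{jk}(u)\big),\qquad d_V=d_{V_0}\prod_{U\in\cT,\ U\ni j,k}u_U,
\]
where $q_{jk}$ is a polynomial with integer coefficients and no constant term. Fix $\delta>0$ such that all $|q_{jk}|<\frac12$ when all $|u_V|<2\delta$. Then $M$ contains $\mathcal U=\{0<|u_V|<2\delta\text{ for all }V\}$, and on $\mathcal U$
\begin{equation}\label{eq:toric}
w=As+G(u)+i\cdot\mathrm{const},\qquad(As)_{jk}=\sum_{V\in\cT,\ V\ni j,k}s_V,\qquad G_{jk}=-\log(1+q_{jk}).
\end{equation}
The map $G$ is holomorphic near $u=0$, vanishes there, and is real for real $u$. The linear map $A:\R^\cT\to\mathbb V$ has the left inverse $(Bx)_V=x_{e(V)}-x_{e(\hat V)}$. On all of $M$ we have
\begin{equation}\label{eq:B}
\operatorname{Re}s=Bx,\qquad d\operatorname{Im}s=B\,d\theta .
\end{equation}

Now fix positive integers $m=(m_V)$ and signs $\epsilon\in\{\pm1\}^\cT$, and put $\kappa=Am\ne0$. Let $\eta=\eta(m,\epsilon)$ be the homotopy class, among paths in $M$ with ends on $\Lambda$, of
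\begin{equation}\label{eq:path}
u_V(t)=\delta\epsilon_Ve^{-i\pi m_Vt},\qquad0\le t\le1 .
\end{equation}
On $\Lambda$ the form $d\theta$ vanishes and the $u_V$ are real and non-zero. Hence every path in $\eta$ starts at a point where the $u_V$ have signs $\epsilon_V$, and satisfies
\begin{equation}\label{eq:class}
\int d\theta=\pi\kappa,\qquad\int d\operatorname{Im}s=\pi m .
\end{equation}
In particular $\eta$ contains no constant path. A \textbf{chord} of a contact form is a segment of a Reeb orbit with ends on $\Lambda$. Its \textbf{length} is its duration.

\begin{Lem}\label{Lem:model}
Let $b>\pi|\kappa|$. For all large $R$, the form $\beta_R$ has exactly one chord in $\eta$ of length at most $b$. This chord is non-degenerate, and its length tends to $\pi|\kappa|$ as $R\to\infty$.
\end{Lem}
\begin{proof}
We first locate the chords. By \eqref{eq:Z} the Reeb field on $\Sigma_R$ is $R\,JZ/|Px|^2$. By Lemma~\ref{Lem:radial}, its orbits satisfy
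\[
\dot w=\frac{iR\,Px}{|Px|^2}=\frac{ix}R+O(R^{-1}).
\]
Along a chord in $\eta$ of length $\tau\le b$ we thus have $x(t)=x(0)+O(R^{-1})$. By \eqref{eq:class}, $\pi\kappa=\tau x(0)/R+O(R^{-1})$. Since $|x(0)|=R$, this and \eqref{eq:B} give
\begin{equation}\label{eq:locate}
\tau=\pi|\kappa|+O(R^{-1}),\qquad\frac{\operatorname{Re}s(t)}R=\frac m{|\kappa|}+O(R^{-1}).
\end{equation}

Write $s=R\xi+i\vartheta$, where $\vartheta\in(\R/2\pi\Z)^\cT$ and $\xi$ lies in a fixed closed ball around $m/|\kappa|$ inside the open positive orthant. For large $R$ this region lies in $\mathcal U$ and contains all the chords above. In it, $G(u)$ and all its derivatives in $(\xi,\vartheta)$ tend to $0$ exponentially as $R\to\infty$. By \eqref{eq:toric},
\[
x/R\to A\xi,\qquad R^{-1}\lambda_1\to\langle A\xi,A\,d\vartheta\rangle\qquad\text{in }C^\infty,
\]
while $\Lambda$ is given by $\vartheta\in(\pi\Z)^\cT$ for every $R$. So the hypersurfaces $\Sigma_R$ and their Reeb flows converge smoothly to the hypersurface $|A\xi|=1$ with the flow $\dot\xi=0$, $\dot\vartheta=\xi$.

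Consider the map which sends a point of $\Sigma_R\cap\Lambda$ with signs $\epsilon$, together with a time $\tau$, to the increment of $\vartheta$ along the Reeb orbit in time $\tau$. A path in $\mathcal U$ starting at such a point belongs to $\eta$ exactly when this increment is $\pi m$. This is necessary by \eqref{eq:class}, and it is sufficient by linear interpolation with \eqref{eq:path} in the coordinates $s$.

Near $(m/|\kappa|,\pi|\kappa|)$ these maps converge in $C^1$ to
\[
\{|A\xi|=1\}\times(0,\infty)\to\R^\cT,\qquad(\xi,\tau)\mapsto\tau\xi .
\]
The limit is a local diffeomorphism which takes the value $\pi m$ at that point. By the inverse function theorem, for large $R$ the value $\pi m$ has exactly one preimage in a fixed neighbourhood, and the differential is invertible there. Invertibility is the non-degeneracy of the chord. By \eqref{eq:locate} there is no other chord in $\eta$ of length at most $b$.
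\end{proof}

\subsection{Chords of the Vortex Flow}

\begin{Pro}\label{Pro:chord}
Let $\beta=f\alpha$ be a contact form on $\Sigma$ with $Q^{-1}\le f\le Q$. Then $\beta$ has a chord in $\eta$ of length at most $5Q|\kappa|$.
\end{Pro}
\begin{proof}
Apply Lemma~\ref{Lem:model} with $b=11Q^2|\kappa|$. Fix $R$ so large that the unique chord has length $\tau_R<4|\kappa|$. The identification of $\Sigma_R$ with $\Sigma$ preserves $\Lambda$ and the class $\eta$. Choose
\[
a_1\in(\tau_R,4|\kappa|),\qquad a\in(4Q|\kappa|,5Q|\kappa|),\qquad a_2\in(10Q^2|\kappa|,b),
\]
none of them the length of a chord of $\beta$ or $\beta_R$. By \eqref{eq:pinch},
\[
\frac{\beta_R}{a_1}>\frac\alpha{4|\kappa|}>\frac\beta a>\frac\alpha{5Q^2|\kappa|}>\frac{\beta_R}{a_2}.
\]
By (W1) we obtain maps
\[
HW^{a_1}_\eta(\beta_R)\longrightarrow HW^a_\eta(\beta)\longrightarrow HW^{a_2}_\eta(\beta_R).
\]
The two outer groups are $\Z_2$ by (W2), and the composition is an isomorphism by (W1) and (W3). Hence the middle group is not zero. By (W2), $\beta$ has a chord in $\eta$ of length less than $a$.
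\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Apply Proposition~\ref{Pro:chord} to the form $\chi^*\lambda$ of Lemma~\ref{Lem:gray}. The constant $Q$ depends on $c$ but not on $\cT$, $m$ or $\epsilon$. Since $\chi$ preserves $\eta$, we get for each $\epsilon$ an orbit $\gamma$ of $X$ in $S_c$ and a time $\tau>0$ such that $\gamma|_{[0,\tau]}\in\eta(m,\epsilon)$ and
\[
\frac\pi L\int_0^\tau|\nabla\tH|^2dt\le5Q|\kappa|\le5QN\sum_Vm_V .
\]
As $|\nabla\tH|$ has a positive minimum on $S_c$, we have $2\tau\le C\sum m_V$ with $C$ independent of $\cT$, $m$ and $\epsilon$.

Whenever $\gamma(t_1)\in\Lambda$, uniqueness of solutions gives $\gamma(2t_1-t)=\sigma\gamma(t)$ for all $t$. Taking $t_1=0$ and $t_1=\tau$ shows that $\gamma$ has period $T=2\tau$. By \eqref{eq:class} and $\sigma^*d\theta=-d\theta$, the integral of $d\theta$ over this period is $2\pi\kappa$. Now $\theta_{jk}=-\arg(z_j-z_k)$ modulo constant vectors, and the vortex motion runs through $\gamma$ backwards. This gives \eqref{eq:winding}. Along the vortex motion $u_V$ has winding number $m_V$. These numbers have no common divisor, so $T$ is the minimal period.

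By the same reflection identity, $\gamma(t_1)\in\Lambda$ implies that $2t_1$ is a multiple of $T$. So $\gamma$ meets $\Lambda$ in only two points, and one orbit can arise from at most two of the $2^{N-2}$ sign vectors $\epsilon$. This gives at least $2^{N-3}$ distinct orbits.

Finally let $N\ge4$ and fix $\cT$. Different vectors $m$ give distinct orbits, because $m$ is read off from the winding numbers over the minimal period. Since $N-2\ge2$, the proportion of vectors in $\{1,\dots,l\}^{N-2}$ with greatest common divisor $1$ has a positive limit as $l\to\infty$. The lower bound $C'T^{N-2}$ follows.
\end{proof}

\section{Orbits with a Centre of Symmetry}\label{sec:5}
Let $N=ab$ with $a,b\ge2$. Suppose that the vortices form $a$ groups of $b$, with equal vorticities within each group. A configuration is \textbf{$C_b$-symmetric} if
\[
z_{l,j}=e^{2\pi ij/b}z_{l,0}\qquad(1\le l\le a,\ 0\le j<b).
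\]
Let $\cH_0^{sym}$ and $\cH_2^{sym}$ be the sets of energies of $C_b$-symmetric normalised orbits and of $C_b$-symmetric NTNRPOs. The density of the second set in the first is stated in \cite[Section~4]{W1}. It improves in the same way as before.

\begin{Thm}
We have $\cH_2^{sym}\supset\cH_0^{sym}\setminus\cH_1$. In particular $\cH_0^{sym}\setminus\cH_2^{sym}$ is finite.
\end{Thm}
\begin{proof}
The symmetric configurations form a complex subspace $E'\subset E$ of dimension $a$. It is the fixed space of a unitary map preserving $H$. So $X$ and $Y$ are tangent to the closed complex submanifold $M'=M\cap\mathbb P(E')$ of $M$. Since $M'$ misses a hyperplane of $\mathbb P(E')$, it is symplectomorphic to an open subset of $\R^{2a-2}$. For $c\in\cH_0^{sym}\setminus\cH_1$, the set $S_c\cap M'$ is a non-empty closed hypersurface of $M'$, transverse to the Liouville field $Y$. By (V) it carries a periodic orbit.
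\end{proof}

\appendix
\section{Results Quoted from Symplectic Topology}\label{app}

\paragraph{(V) Viterbo's theorem \cite{Vi}.} Every compact hypersurface of contact type in $\R^{2n}$, without boundary, carries a closed characteristic.

\paragraph{(C) Two or infinity \cite[Theorem~1.1 and its corollaries]{CHHL}.} Let a contact structure on a closed connected three-manifold have torsion first Chern class. Then every contact form for it has either two or infinitely many simple closed Reeb orbits. It has infinitely many unless the manifold is $\mathbb S^3$ or a lens space. We use this only for the case $N=4$ of Theorem~\ref{Thm:regular}.

\paragraph{(M) The mean index \cite{BG,GG1}.} The mean Conley--Zehnder index $\Delta$ is a continuous, homogeneous, conjugation invariant function on the universal cover of $\mathrm{Sp}(2n,\R)$. It is additive under direct sums. We normalise it so that the loop $e^{2\pi it}$ has index $2$. There is a constant $D_n$ such that
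\[
|\Delta(\Psi\Psi')-\Delta(\Psi)-\Delta(\Psi')|\le D_n\qquad\text{for all }\Psi,\Psi'.
\]

\paragraph{(S) The action selector.} There is $e_0>0$ with the following property. Every smooth function $F\ge0$, not identically zero and compactly supported in the unit ball of $\R^{2n}$, has a $1$-periodic orbit with action in $(0,e_0]$ and mean index in $[-2n,2n]$. Here the action of a constant orbit $p$ is $F(p)$.

This orbit is a carrier of Schwarz's action selector \cite{Sc} on a large torus containing the ball. The bounds on the action are the positivity of the selector and the energy--capacity inequality \cite{Sc,FGS}. For the mean index of a carrier see \cite[Section~3]{GG2}.

\paragraph{(W) Filtered wrapped Floer homology \cite{AS,Ri}, \cite[Sections~2--3]{AM}.} Let $(M,\lambda_1)$ be the completion of a Liouville domain with boundary $\Sigma$. Let $\Lambda$ be a properly embedded Lagrangian with $\lambda_1|_\Lambda=0$. Let $\eta$ be a homotopy class of paths with ends on $\Lambda$ which contains no constant path. Consider contact forms $\beta=f\lambda_1|_\Sigma$ with $f>0$. A chord is non-degenerate if the flow-out of $\Lambda\cap\Sigma$ meets $\Lambda\cap\Sigma$ transversally in $\Sigma$ at its end point.

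The lengths of the chords of $\beta$ form a closed null set. For $a>0$ outside this set there is a $\Z_2$-vector space $HW^a_\eta(\beta)$. It is the summand of class $\eta$ in the Floer homology of $\Lambda$ for a Hamiltonian of slope $a$ in the radial coordinate of $\beta$. Floer strips and continuation strips are homotopies of paths, so all the maps below respect this summand.
\begin{itemize}
\item[(W1)] If $\beta/a>\beta'/a'$ everywhere, there is a linear map $HW^a_\eta(\beta)\to HW^{a'}_\eta(\beta')$. These maps are compatible with composition.
\item[(W2)] If the chords of $\beta$ in $\eta$ of length less than $a$ are non-degenerate, then $HW^a_\eta(\beta)$ is the homology of a complex with these chords as a basis. In particular it vanishes if there are no such chords.
\item[(W3)] If $a<a'$ and no chord of $\beta$ in $\eta$ has length in $[a,a']$, then $HW^a_\eta(\beta)\to HW^{a'}_\eta(\beta)$ is an isomorphism.
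\end{itemize}

\end{document}
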